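\documentclass[aps,prl,onecolumn,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{{\rm i}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cT}{{\cal T}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{Ericson Fluctuations on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limiting distribution of the scattering amplitudes of Neumann graphs with a lead at each of their $V$ vertices, in the regime of strongly overlapping resonances. The result is rigorous. It holds for individual regular expanders whose vertices share few neighbors, with valencies ranging from a power of $\log V$ to $V$ divided by such a power. The autocorrelation function tends to a Lorentzian whose width is exactly the classical escape rate. The amplitudes, however, are not Gaussian. Each is a Gaussian process multiplied by two independent factors, one per lead, with a universal law. The limiting probability that a normalized cross section exceeds $\sigma$ decays as a stretched exponential with exponent $1/3$, whereas Random Matrix Theory predicts $e^{-\sigma}$.
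\end{abstract}

\pacs{05.45.Mt, 03.65.Nk, 24.60.Ky}
\maketitle

Graphs connected to leads are among the simplest systems that exhibit chaotic scattering. Kottos and Smilansky \cite{KS00,KS03} wrote their scattering matrix $S$ as an exact sum over paths. From the diagonal approximation and numerical data they argued that overlapping resonances produce Ericson fluctuations \cite{E60}, with a Lorentzian autocorrelation whose width is near the classical escape rate, and with statistics described by Random Matrix Theory (RMT). In this regime RMT makes the inelastic amplitudes Gaussian and the cross sections exponentially distributed \cite{AWM75,KCDG26}. Pluha\v{r} and Weidenm\"uller \cite{PW} recovered the RMT correlation functions for graphs from a supersymmetric saddle point. They keep the number of leads fixed and assume a gap in the spectrum of the classical evolution, which Neumann graphs of growing valency lack. Departures from RMT have been reported for Neumann graphs \cite{GSS13}, while rigorous work on the statistics of open graphs has concentrated on counting resonances \cite{CT18}. Here we derive, without uncontrolled approximations, the joint law of an amplitude at any finite number of wave numbers, for the regular Neumann model of Ref.~\cite{KS00}. We prove the Lorentzian and its classical width, disprove the Gaussian law, and find the law which replaces it.

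Let ${\cal G}$ be a simple graph with $V$ vertices of valency $v$. One lead is added at each vertex, Neumann conditions are imposed, and there is no vector potential. The bond lengths $L_b$ are {\it rationally independent} and do not exceed a fixed multiple of their mean $\bar L$. The total length of the directed bonds is $\cL=vV\bar L$, and the mean resonance spacing is $\Delta=2\pi/\cL$. A classical particle escapes with probability $4/(v+1)^2$ per bounce, so for large $v$ its escape rate is
\begin{equation}
\Gamma=\frac{4}{v^2\bar L}=\frac{4V}{v\cL},\qquad \frac{\Gamma}{\Delta}=\frac{2V}{\pi v}.
\end{equation}
Let $P$ be the adjacency matrix divided by $v$. We take any sequence of graphs with $V\to\infty$ such that, for some $\delta\le(\log V)^{-A}$,
\begin{equation}
\begin{array}{l}
\mbox{(a) $P$ has norm at most $\delta$ on the vectors with zero sum;}\\
\mbox{(b) two distinct vertices have at most $\delta v$ common neighbors.}
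\end{array}
\label{hyp}
\end{equation}
Here $A$ is a sufficiently large absolute constant. Counting paths of length two gives $1/v\le\delta$ and $v/V\le2\delta$, so $\Gamma/\Delta\to\infty$. Nonbipartite Ramanujan graphs of girth at least five \cite{LPS88} have $\delta=2/\sqrt v$. The graphs of $r$th power residues modulo a prime $V\equiv1\pmod{2r}$ have $v=(V-1)/r$ and $\delta=O(1/r+r/\sqrt V)$.

The limit involves a complex random variable $g$, with $y=\re g>0$, which solves
\begin{equation}
g\ \stackrel{\rm law}{=}\ \Bigl(\lim_{R\to\infty}\sum_{|\omega_l|\le R}\frac1{\ii\omega_l+g_l}\Bigr)^{-1}.
\label{rde}
\end{equation}
The $\omega_l$ form a Poisson process of density $1/\pi$ on the line, and the $g_l$ are independent copies of $g$. Our result is the following.

{\it Equation (\ref{rde}) has exactly one solution with finite mean, and this mean is $1$. Let $g,g'$ be independent with this law. Let $\xi(x)$ be an independent, centered, circular complex Gaussian process with $\E\,\xi(x)\overline{\xi(x')}=1/[1-\ii(x-x')]$. Fix finitely many values of $x$, and let $k$ be uniform on $[0,k_{max}]$, with $k_{max}\to\infty$ before $V\to\infty$. Then, uniformly over all but $o(V^2)$ pairs of leads $i,j$, and jointly in $x$,
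\begin{equation}
\Bigl(\frac v2(1+S_{ii}),\ \frac v2(1+S_{jj}),\ \frac{\sqrt{vV}}2S_{ij}\Bigr)(k+x\Gamma)\ \longrightarrow\ \bigl(g,\ g',\ \sqrt{yy'}\,\xi(x)\bigr)
\label{main}
\end{equation}
in distribution, and
\begin{equation}
\frac{vV}{4}\,\bigl\langle S_{ij}(k+x\Gamma)\,\overline{S_{ij}(k)}\bigr\rangle_k\ \longrightarrow\ \frac1{1-\ii x}.
\label{lorentz}
\end{equation}
The limiting cross section $yy'|\xi|^2$ has mean $1$, and for large $\sigma$
\begin{equation}
e^{-C\sigma^{1/3}}\le\Prob\bigl(yy'|\xi|^2>\sigma\bigr)\le e^{-c\sigma^{1/3}}.
\label{tail}
\end{equation}
}
Throughout, $c$ and $C$ are positive constants which may change from line to line.

At a given $k$, only a few of the bonds at a vertex have $|\sin kL_b|$ of order $1/v$. The lead communicates with the graph through these {\it resonant} bonds, and the $\omega_l$ are their detunings. We first turn this picture into an approximate recursion. We then show that the $y$'s do not collapse to zero and that the wave spreads over the whole graph. Finally we classify the fixed points of the recursion and obtain the width from unitarity.

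Recursions of this kind originate in the theory of localization on trees \cite{AAT73}, and Poisson versions govern heavy-tailed random matrices \cite{CB94}. The closest precedent for (\ref{main}) is the theorem of Aggarwal, Lopatto and Marcinek \cite{ALM21} that eigenvector entries of L\'evy matrices are Gaussian with a random variance. We also borrow the ideas of descending in the spectral scale \cite{ESY09}, of reading current conservation as a Markov chain \cite{AS19}, of contraction in the half plane \cite{FHS07}, and of a Fourier distance between laws \cite{GTW95}. No theorem from these works is needed below.

We begin with some exact identities. Put $z_b=e^{\ii kL_b}$. If the wave function has the vertex values $f_u$, the amplitude leaving $u$ along $b=(u,w)$ is $a_b=(f_u-z_bf_w)/(1-z_b^2)$. For incoming amplitudes $I$ the matching conditions read $\Lambda f=2I$ \cite{KS03}. The nonzero entries of $\Lambda$ are
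\begin{equation}
\Lambda_{uu}=n+\sum_{b\ni u}\frac{1+z_b^2}{1-z_b^2},\qquad \Lambda_{uw}=\frac{-2z_b}{1-z_b^2},
\end{equation}
with $n=1$. It is useful to allow any real $n\in[1,v]$, and we write $\eta=n/v$. Define
\begin{equation}
G=v\Lambda^{-1},\qquad g_u=G_{uu},\qquad y_u=\re g_u,\qquad \Psi_u=\bigl(G_{uj}/\sqrt v\bigr)_{j=1}^V .
\end{equation}
The matrix $G$ is symmetric, and $S=2G/v-1$ at $n=1$.

For $|z_b|\le1$, $z_b^2\ne1$, we have $\Lambda+\Lambda^\dagger\ge2n$, with equality on the torus $|z_b|=1$. Thus $G$ is analytic in the polydisc, with $\|G\|\le v$ and $y_u>0$. By Weyl's equidistribution theorem the average over $k$ equals the average $\E$ over independent uniform phases. By the mean value property (cf.\ \cite{MPS85}), averaging a bounded analytic function over some of the $z_b$ amounts to setting them to zero. Hence
\begin{equation}
\|\Psi_u\|^2=\frac{y_u}{n},\qquad \E g_u=\frac1{1+\eta},\qquad \E|g_u|^{3/4}\le\frac{\re\E g_u^{3/4}}{\cos(3\pi/8)}\le3 .
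\label{ward}
\end{equation}
From now on $i$ is a uniformly random vertex, $N$ is the set of its neighbors, and $\E$ includes the average over all random choices. From (\ref{hyp}b) and (\ref{ward}),
\begin{equation}
\E\,\frac1{v^2}\sum_{u\ne w\in N}|G_{uw}|^2\le\frac{\delta}{vV}\,\E\sum_{u,w}|G_{uw}|^2\le\delta .
\label{off}
\end{equation}

Next we study the {\it Poisson map} which underlies (\ref{rde}). Let $\mu$ be a law of {\it marks} $M=(g,\Psi)$, where $y=\re g\ge0$ and $\Psi$ is a vector. With $m=|g|+\|\Psi\|^2$, assume that
\[
B(\mu)=\int\frac{y}{1+y}\,d\mu>0,\qquad H(\mu)=1+\int m^{3/4}d\mu<\infty .
\]
Give the Poisson points $\omega_l$ independent marks $M_l$ and independent fair signs $s_l$. For $0\le\eta\le1$ set
\begin{equation}
d_l=\ii\omega_l+g_l,\quad Y=\eta+\sum_l\frac1{d_l},\quad \hat g=\frac1Y,\quad t_l=\frac{\hat g}{d_l},\quad \hat\Psi=\sum_ls_lt_l\Psi_l ,
\label{map}
\end{equation}
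with the symmetric summation of (\ref{rde}). We denote the law of $\hat M=(\hat g,\hat\Psi)$ by $\cT\mu$. Since $\hat y=\eta|\hat g|^2+\sum|t_l|^2y_l$, the weights $p_l=|t_l|^2y_l/\hat y$ add up to $1$ when $\eta=0$. We shall often use Mecke's formula \cite{LP17}: the mean of a sum over Poisson points is obtained by adding one independent point to the process and integrating its term with $d\mu\,d\omega/\pi$. The added point changes $\hat g$ into $\hat gd/(\hat g+d)$, and its own coefficient is $t=\hat g/(\hat g+d)$. Five properties of (\ref{map}) are needed.

(i) {\it Distant points matter little.} Let $D=\Omega+g$ with $|\Omega|\ge|\omega|/2$. At present $\Omega=\ii\omega$, so $D=d$. For $|\omega|>R\ge1$, distinguishing whether or not $|D|\ge|\Omega|/2$ gives
\[
\frac1{|D|^2}+\frac1{|\Omega D|}\le\frac{24}{\omega^2}+\frac{2\cdot{\bf 1}\{m>R/4\}}{|D|^2}.
\]
The expected number of points with $|D|\le r$ and mark in $d\mu$ is at most $Cr\,d\mu$. We use $\min(1,t)\le t^{3/4}$ for the first term and $\int_0^\infty\min(1,m/r^2)\,dr=2\sqrt m$ for the second, and get
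\begin{equation}
\E\min\Bigl\{1,\sum_{|\omega_l|>R}\Bigl(\frac{m_l}{|D_l|^2}+\frac{m_l}{|\Omega_lD_l|}\Bigr)\Bigr\}\le CH(\mu)R^{-1/4}.
\label{cut}
\end{equation}
This controls $\sum|1/D_l-1/\Omega_l|$ and the variance over the signs of $\sum s_l\Psi_l/D_l$. The sum of $1/\ii\omega_l$ over $|\omega_l|>R$ is centered, with variance $2/\pi R$. So the remainders $X$ of the series for $Y$ and $Y\hat\Psi$ obey $\E\min(1,|X|)\le CH(\mu)R^{-1/8}$. In particular the series converge, and $\cT$ is weakly continuous on sets where $H$ and $1/B$ are bounded.

(ii) {\it The output has an exponential tail.} For $\lambda\ge1$,
\[
\int\Bigl(1-e^{-\lambda y/(\omega^2+y^2)}\Bigr)d\omega\ge c\min(\lambda,\sqrt{\lambda y})\ge c\sqrt\lambda\,\frac y{1+y}.
\]
Therefore $\E e^{-\lambda\re Y}\le e^{-cB(\mu)\sqrt\lambda}$. Optimizing Markov's inequality over $\lambda$,
\begin{equation}
\Prob(|\hat g|>t)\le\Prob(\re Y<1/t)\le Ce^{-cB(\mu)^2t}.
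\label{exp}
\end{equation}

(iii) {\it Analytic averages do not depend on $\mu$.} For $y>0$, closing the contour in $\re d>0$ shows that the symmetric integral of $e^{-\lambda/d}-1$ with $d\omega/\pi$ equals $-\lambda$. Hence, for $\lambda>0$,
\begin{equation}
\E e^{-\lambda Y}=e^{-\lambda(1+\eta)},\qquad \E\hat g=\frac1{1+\eta}.
\label{mean}
\end{equation}
The first identity follows for finitely supported $\mu$ and then by continuity. The second is its integral over $\lambda$, which (\ref{exp}) justifies.

(iv) {\it Small real parts grow.} There is an absolute constant $B_0\in(0,1/4]$ such that
\begin{equation}
B(\cT\mu)\ge\min\{B_0,\,2B(\mu)\}.
\label{grow}
\end{equation}
Indeed, Mecke's formula for $\sum|t_l|^2y_l/(1+\hat y)$ gives
\[
B(\cT\mu)\ge\E\int d\mu\int\frac{d\omega}{\pi}\frac{|\hat g|^2y}{|\hat g+d|^2+|\hat g|^2y+|d|^2\hat y}\ge\frac{B(\mu)}3\,\E\bigl[|\hat g|;\ \hat y\le1\le|\hat g|\bigr],
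\]
because on the last event the denominator is at most $3[(\im d)^2+|\hat g|^2(1+y)^2]$. It remains to show that the last expectation diverges along any sequence with $B(\cT\mu)\to0$. We may assume that $\eta$ converges. The variable $q=(1-\hat g)/(1+\hat g)$ lies in the unit disc, and $\E q^r=[\eta/(2+\eta)]^r$ for $r=1,2,\dots$ by (\ref{mean}). Since $1-|q|^2\le4\hat y\to0$ in probability, $q$ converges in law to a Poisson kernel on the circle. Then $\hat g$ tends to an imaginary Cauchy variable. Its absolute mean is infinite, and Fatou's lemma applies.

(v) {\it The map is reversible.} Suppose that the marks contain several components $g^\alpha$, each transformed by (\ref{map}) with the same points and signs. For two indices $\alpha,\beta$ and a function $f$ of the mark, put
\[
\cK f=\sum_l|t_l^\alpha t_l^\beta|f(M_l),\qquad
J(g,g_0)=\int\frac{d\omega/\pi}{|\ii\omega+g^\alpha+g_0^\alpha|\,|\ii\omega+g^\beta+g_0^\beta|}.
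\]
For $\alpha=\beta$ one has $J=1/(y+y_0)$. If $M_0$ is an independent mark and $f,h\ge0$, then
\begin{equation}
\E\bigl[J(\hat g,g_0)\,h(M_0)\,\cK f\bigr]=\E\bigl[J(\hat g,g_0)\,f(M_0)\,\cK h\bigr].
\label{rev}
\end{equation}
By Mecke's formula, both sides equal $\E\sum_{l\ne l'}|\hat g^\alpha\hat g^\beta|f(M_l)h(M_{l'})/|d_l^\alpha d_l^\beta d_{l'}^\alpha d_{l'}^\beta|$.

We now show that the graph obeys (\ref{map}) approximately. Call a number {\it negligible} if it is $O(\delta^{c}\log^{c'}V)$ with absolute exponents $c,c'>0$. Only finitely many exponents will occur, and $A$ is chosen so that all these numbers tend to zero. A random variable $X$ is negligible if $\E\min(1,|X|)$ is. It is {\it tame} if $\Prob(|X|>t)\le Ct^{-c}\log^{c'}V$ for $t\ge1$, up to a negligible term. Sums and products of tame variables are tame, and a tame variable times a negligible one is negligible.

Let $z'$ be obtained from $z$ by drawing anew the phases of the bonds at $i$. Note that $z'$ is independent of $i$. Write $M_u=(g_u,\Psi_u)$, and let $\mu_i$ be the empirical law of the $M_u(z')$, $u\in N$. We claim that there is a Poisson process with signs and uniform labels $u_l\in N$, independent of $z'$ given $i$, such that with $M_l=M_{u_l}(z')$
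\begin{equation}
M_i(z)-\hat M\quad\mbox{and}\quad M_w(z)-M_w(z')\quad\mbox{are negligible,}
\label{step}
\end{equation}
uniformly in $n$. Here $w$ is drawn independently and uniformly, either from $N$ or from all the vertices.

To prove this, let a superscript $\circ$ mean that the $v$ variables $z_u\equiv z_{(i,u)}$ are set to zero. Then $G^\circ$ is a conditional mean of $G$. It obeys (\ref{off}) and $\E\|\Psi^\circ_u\|^2\le1$ by Jensen's inequality, and $\E|g_u^\circ|^{3/4}\le3$ as in (\ref{ward}). Write $z_u=s_ue^{-\ii\omega_u/v}$, with a fair sign $s_u$ and with $\omega_u$ uniform on $|\omega|<\pi v/2$. Define
\[
\Omega_u=\frac v2(\bar z_u^2-1)=\ii\omega_u+O(\omega_u^2/v),\qquad \cD={\rm diag}(\Omega_u)+G^\circ_{NN}.
\]
Consider the solution $f=G_{\cdot j}$, and let $c_u$ be its amplitude arriving at $u$ from $i$. The rows of $\Lambda$ other than $i$ give $f=G^\circ_{\cdot j}+(2/v)G^\circ_{\cdot N}c$ away from $i$. Continuity at $i$ gives $(2/v)\cD c=\bar zG_{ij}-G^\circ_{Nj}$, and row $i$ gives $(n-v)G_{ij}+2\bar z^Tc=v\delta_{ij}$. Hence, for $w,j\ne i$,
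\begin{gather}
1/g_i=\eta-1+\bar z^T\cD^{-1}\bar z,\qquad G_{ij}=g_i\,\bar z^T\cD^{-1}G^\circ_{Nj},\label{cav1}\\
G_{wj}-G^\circ_{wj}=G^\circ_{wN}\cD^{-1}\bigl(\bar zG_{ij}-G^\circ_{Nj}\bigr).\label{cav2}
\end{gather}

Let $D$ be the diagonal part of $\cD$. Given $G^\circ$, the entries $D_u$ are independent and uniform on circles of radius $v/2$, so $\Prob(|D_u|\le r)\le Cr/v$. For $r\le1$, all the $|D_u|$ exceed $r$ except with probability $Cr$, and $\E[|D_u|^{-1};|D_u|>r]\le Cv^{-1}\log(v/r)$. Consider a sum $\sum_uh_u/|D_u|$, with $h_u\ge0$ independent of the phases at $i$. Taking $r=1/t$ shows that it is tame if $\E\sum h_u/v$ is bounded. Taking $r=\delta$ shows that it is negligible if $\E\sum h_u/v$ is negligible. The same reasoning and (\ref{off}) show that
\[
\Theta^2=\sum_{u\ne u'\in N}\frac{|G^\circ_{uu'}|^2}{|D_uD_{u'}|}
\]
is negligible. Put $\|f\|_D^2=\sum|f_u|^2/|D_u|$. For $\Theta\le1/2$ a Neumann series gives
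\begin{equation}
|f^T(\cD^{-1}-D^{-1})h|\le2\Theta\,\|f\|_D\|h\|_D .
\label{neu}
\end{equation}

Let $\kappa_j=\|G^\circ_{Nj}\|_D$. The variables $g_i$, $\|\bar z\|_D$ and $\sum_j\kappa_j^2/v=\sum_u\|\Psi_u^\circ\|^2/|D_u|$ are tame. By (\ref{cav1})--(\ref{neu}), $|G_{wj}-G_{wj}^\circ|\le(2+4|g_i|\|\bar z\|_D^2)\kappa_w\kappa_j$. Moreover $\kappa_w$ is negligible. For a random vertex this follows from $\E|G^\circ_{uw}|^2\le v/V$. For a random neighbor it follows from (\ref{off}), the term $u=w$ being a tame variable times the negligible $1/|D_w|$. The entry $j=i$ of $\Psi_w$ has mean square at most $1/v$. Thus $M_w-M_w^\circ$ is negligible. Since $z$ and $z'$ have the same $G^\circ$, the second half of (\ref{step}) follows.

For the first half, (\ref{neu}) lets us replace $\cD$ by $D$ in (\ref{cav1}), and the entry $g_i/\sqrt v$ of $\Psi_i$ is negligible. Take $R=\delta^{-c_0}$ with a small absolute $c_0$, and call $u$ resonant if $|\omega_u|\le R$. The proof of (\ref{cut}) applies to the other neighbors, since $|\Omega_u|\ge|\omega_u|/2$, and the $D_u$ do not depend on the signs. Also $\bar z_u^2/\Omega_u=[1-\ii\cot(\omega_u/v)]/v$, and the sum of these numbers over the nonresonant $u$ is $1+O(R/v+R^{-1/2})$ in mean. Up to negligible errors, therefore,
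\[
\frac1{g_i}=\eta+\sum_{|\omega_u|\le R}\frac{\bar z_u^2}{D_u},\qquad \Psi_i=g_i\sum_{|\omega_u|\le R}\frac{\bar z_u\Psi^\circ_u}{D_u}.
\]
Here we replace $\bar z_u$ by $s_u$, $\Omega_u$ by $\ii\omega_u$, and $M_u^\circ$ by $M_u(z')$. The resonant set has mean size $2R/\pi$ and is independent of $z'$, so for small $c_0$ the largest of these changes is negligible. Its effect on the sums is multiplied only by tame factors. Each neighbor is resonant with probability $2R/\pi v$. The resonant points can thus be coupled to a labeled Poisson process on $[-R,R]$ with failure probability $O(R^2/v)$. Restoring the distant Poisson points by (i) completes the proof of (\ref{step}).

Two by-products at $n=1$ will be used. First, a shift of $k$ by $x\Gamma$ moves each $\omega_u$ by $O(1/v)$. One Poisson process therefore serves for finitely many such shifts, and we may also put $\eta=0$. Second, let $a_b\in{\mathbb C}^V$ list the amplitudes on $b$ for a unit wave in each of the $V$ leads. The equation for $c$ reads $a_{(i,u)}/\sqrt v=\bar z_u[\cD^{-1}(\bar z\Psi_i-\Psi_N^\circ)]_u$. By (\ref{neu}), for the points in any fixed interval,
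\begin{equation}
a_{(i,u_l)}/\sqrt v-(\hat\Psi-s_l\Psi_l)/d_l\to0\quad\mbox{in probability.}
\label{bond}
\end{equation}

Equation (\ref{rde}) also has a purely imaginary solution, which would describe a localized wave. We exclude it by lowering $n$ from $v$ to $1$. Let $\bar B=V^{-1}\sum_uy_u/(1+y_u)$. By (\ref{hyp}a), $\E|B(\mu_i)-\bar B(z')|^2\le\delta^2$. Let $\chi$ be a Lipschitz cutoff, equal to $1$ on $[0,B_0/4]$ and to $0$ beyond $B_0/2$. By (\ref{step}) and (\ref{grow}), up to negligible errors,
\[
\E[\chi(\bar B)\bar B]=\E[\chi(\bar B(z'))B(\cT\mu_i)]\ge2\,\E[\chi(\bar B)\bar B].
\]
So $\Prob(B_0/8\le\bar B\le B_0/4)$ is negligible for every $n$. At $n=v$ we have $|\hat g|\le1$ and $\E\hat y=1/2$, hence $B(\cT\mu_i)\ge1/4$. The equality above then shows that $\Prob(\bar B\le B_0/4)$ is negligible at $n=v$. Since $\Lambda-n$ is anti-Hermitian, $y_u$ is a positive superposition of the functions $n/(n^2+\lambda^2)$. Lowering $n$ by a factor of at most two thus lowers $\bar B$ by a factor of at most two, and $\bar B$ cannot jump over $[B_0/8,B_0/4]$. After $O(\log v)$ steps we find that, at $n=1$, $\bar B>B_0/4$ except with negligible probability.

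From here on $n=1$, and $\eta=0$ in (\ref{map}). The event $\cA=\{B(\mu_i)\ge B_0/8\}$ fails with negligible probability. By (\ref{exp}), ${\bf 1}_\cA\hat y$ has bounded second moment, so (\ref{step}) makes $\E({\bf 1}_\cA\hat y-y_i)_+$ negligible. The means of the two variables differ negligibly, by (\ref{ward}) and (\ref{mean}). Therefore
\begin{equation}
\E\,|y_i-{\bf 1}_\cA\hat y|\ \mbox{ is negligible},\qquad \E\,{\bf 1}_\cA\hat y^2\le C .
\label{ui}
\end{equation}

The next step is to show that the flux from one lead {\it spreads} over the whole graph. For independent uniform $i,j$ we shall prove
\begin{equation}
\lim_{K\to\infty}\limsup_{V\to\infty}\E\bigl[V|\Psi_i(j)|^2;\ V|\Psi_i(j)|^2>K\bigr]=0 .
\label{spread}
\end{equation}
The idea is that each vertex splits a large amplitude into smaller ones, so a stationary state cannot hold many large amplitudes. Introduce the unit vectors $\phi_u=\Psi_u/\sqrt{y_u}$, the vector $\hat\phi=\hat\Psi/\sqrt{\hat y}$, and
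\[
F_K(\phi)=\frac KV\sum_j\Bigl(1-e^{-V|\phi(j)|^2/K}\Bigr),\qquad W(y,y')=\frac{yy'}{y+y'} .
\]
The function $F_K$ increases with $K$. It satisfies $F_K(\phi)\le\|\phi\|^2$ and $|F_K(\phi)-F_K(\phi')|\le\|\phi-\phi'\|(\|\phi\|+\|\phi'\|)$.

For a random neighbor $w$ of $i$, exchanging $i$ and $w$ gives $\E\,W(y_i,y_w)[F_K(\phi_i)-F_K(\phi_w)]=0$. We insert ${\bf 1}_\cA$ and make the replacements (\ref{step}). The error is negligible, uniformly in $K$. Indeed, the integrand is dominated by $y_i$ before the change and by ${\bf 1}_\cA(\hat y+\|\hat\Psi\|^2)$ after it, and the sign average of $\|\hat\Psi\|^4$ is at most $3\hat y^2$. By (\ref{ui}), events of negligible probability can be discarded. We may then assume that the differences in (\ref{step}) are below a negligible $\varepsilon$, and that $y_i,y_w<\varepsilon^{-1/10}$. If $\min(y_i,y_w)<\varepsilon^{1/10}$, both integrands are $O(\varepsilon^{1/10})$. Otherwise they differ by $O(\varepsilon^{1/2})$.

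Now $M_w(z')$ plays the role of $M_0$ in (\ref{rev}). Taking there $\alpha=\beta$, $f=yF_K(\phi)$ and $h=y$, we find that
\begin{equation}
\E\,{\bf 1}_\cA W(\hat y,y_0)\Bigl[F_K(\hat\phi)-\sum_lp_lF_K(\phi_l)\Bigr]\ \mbox{ is negligible.}
\label{balance}
\end{equation}
For complex numbers $\zeta_l$, the average over the signs satisfies
\begin{equation}
\E_s\bigl(1-e^{-|\sum s_l\zeta_l|^2}\bigr)\ge\sum_l\bigl(1-e^{-|\zeta_l|^2}\bigr)-C\sum_{l\ne l'}\min(1,|\zeta_l|^2)\min(1,|\zeta_{l'}|^2).
\label{signs}
\end{equation}
To see this, write $e^{-|\zeta|^2}=\E\cos\re(Z\zeta)$ with a complex Gaussian $Z$. The left side becomes $\E[1-\prod(1-h_l)]$, where $h_l=1-\cos\re(Z\zeta_l)\le(2+|Z|^2)\min(1,|\zeta_l|^2)$. Then use $1-\prod(1-h_l)\ge\sum h_l-\sum_{l<l'}h_lh_{l'}$, which holds for $h_l\in[0,2]$.

We apply (\ref{signs}) to the $j$th term of $F_K(\hat\phi)$, for which
\[
|\zeta_l|^2=\frac VKp_l|\phi_l(j)|^2=\frac{{\cal I}_l}{K|d_l|^2\,\re Y},\qquad {\cal I}_u=V|\Psi_u(j)|^2 .
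\]
The intensity ${\cal I}_u$ averages to $y_u$ over $j$ and, since $G$ is symmetric, to $y_j$ over $u$. The single sums in (\ref{signs}) add up to $\sum p_lF_{K/p_l}(\phi_l)$. In the double sum we use $W\le\hat y\le1/\re Y$ and extract a factor $(1+1/\re Y)^3$. This factor only increases when the points $l,l'$ are removed, and on $\cA$ its mean is bounded by (\ref{exp}). By Mecke's formula, applied twice, the double sum contributes at most $CK\,\E(Pf)_i^2$, with $j$ uniform and
\[
f_u=\int\frac{d\omega}\pi\min\Bigl(1,\frac{{\cal I}_u}{K|\ii\omega+g_u|^2}\Bigr)\le\min\Bigl(2\sqrt{\frac{{\cal I}_u}K},\ \frac{{\cal I}_u}{Ky_u}\Bigr).
\]
We average over $i$ by (\ref{hyp}a) and treat the vertices with $y_u\le K^{-1/3}$ separately. The Cauchy--Schwarz inequality gives
\[
\frac KV\sum_i(Pf)_i^2\le4\delta^2y_j+\frac8V\sum_{u:\,y_u\le K^{-1/3}}{\cal I}_u+8\min\bigl(y_j,K^{-1/3}y_j^2\bigr).
\]
By (\ref{ui}), the mean of the right side is at most $CK^{-1/3}+\varepsilon$, with $\varepsilon$ negligible. Thus (\ref{balance}) implies
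\[
\E\,{\bf 1}_\cA W(\hat y,y_0)\sum_{l:\,p_l\le1/2}p_l\bigl[F_{2K}(\phi_l)-F_K(\phi_l)\bigr]\le CK^{-1/3}+\varepsilon .
\]

We add these inequalities for $K,2K,4K,\dots$, until the index exceeds $V^2$ and $F\ge1-1/V$. There are $O(\log V)$ terms, so the same bound holds with $1-F_K(\phi_l)$ in the bracket. On $\cA$, by (\ref{exp}) and (\ref{mean}), there is probability at least $c$ that $y_0\ge c$, $\hat y\ge1/2$ and $|\hat g|\le C$. Fix $R>1$ and add a point with $1/R\le y\le R$ and $C_R\le|\im d|\le2C_R$, where $C_R$ is large. Its weight is then $p\in[c_R,1/2]$, and $W\ge c$. Mecke's formula yields
\[
\E\bigl[1-F_K(\phi_i);\ 1/R\le y_i\le R\bigr]\le C'_R\bigl(K^{-1/3}+\varepsilon\bigr).
\]
The entries with $V|\phi(j)|^2\ge2K$ carry a squared norm of at most $2[1-F_K(\phi)]$. By (\ref{ui}), the vertices with $y_i\notin[1/R,R]$ contribute $O(1/R)+o(1)$ to (\ref{spread}). This proves (\ref{spread}).

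We can now pass to the limit. Let the superscript $\alpha$ refer to the wave number $k+x_\alpha\Gamma$, choose $j$ uniformly, and enlarge the marks to
\[
M_u=\bigl(g_u^\alpha,\ \ Q_u^{\alpha\beta}=\langle\Psi_u^\alpha,\Psi_u^\beta\rangle,\ \ \psi_u^\alpha=\sqrt V\,\Psi_u^\alpha(j)\bigr)_{\alpha,\beta}.
\]
The scalar product is antilinear in its first argument. We extend $\cT$ by
\[
\hat Q^{\alpha\beta}=\sum_l\overline{t_l^\alpha}\,t_l^\beta Q_l^{\alpha\beta},\qquad \hat\psi^\alpha=\sum_ls_lt_l^\alpha\psi_l^\alpha .
\]
The distant terms are again controlled by (\ref{cut}), since $|Q^{\alpha\beta}|^2\le y^\alpha y^\beta$. The differences (\ref{step}) tend to zero for these marks too. For $\psi$ this holds because the mean of $V|\Psi(j)|^2$ over $j$ is $\|\Psi\|^2$. For $Q$ we use $\sum_w|\langle\Psi_u^\alpha,\Psi_w^\beta\rangle|^2\le\|G^\beta\|^2y_u^\alpha/v\le vy_u^\alpha$. As in (\ref{off}), the vectors of distinct resonant neighbors are then asymptotically orthogonal.

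Let $\nu_V$ be the empirical law of the $V$ marks. By (\ref{ward}), $\nu_V$ and $H(\nu_V)$ are tight. Let the random law $\nu$ be a limit in distribution along a subsequence. It has $B\ge B_0/4$ in each component. By (\ref{hyp}a) the empirical law over $N$ approaches $\nu_V$, and by (\ref{step}) so does $\nu_V(z')$. For bounded Lipschitz functions $\chi$ and $f$ we take the limit in $\E[\chi(\nu_V)\int f\,d\nu_V]=\E[\chi(\nu_V)f(M_i)]$, using (\ref{step}) and (i). The result is $\E[\chi(\nu)\int f\,d(\nu-\cT\nu)]=0$. Hence $\nu=\cT\nu$ almost surely.

We next classify these {\it fixed points}. By (\ref{exp}) and (\ref{mean}), each $g^\alpha$ has positive real part, an exponential tail and mean $1$. For $h=\sqrt{y^\alpha y^\beta}$, the Cauchy--Schwarz inequality gives $\cK h\le h(\hat M)$. It also shows that $\varpi(g)=\int J(g,g_0)h(M_0)\,d\nu$ lies in $(0,1]$. By (\ref{rev}) and $\nu=\cT\nu$, we have $\E[\varpi(\hat g)\cK f]\le\E[\varpi(\hat g)f(\hat M)]$ for $f\ge0$. Thus, for integrable $f\ge0$,
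\begin{equation}
f(\hat M)\le\cK f\ \mbox{ a.s.}\quad\Longrightarrow\quad f(\hat M)=\cK f\ \mbox{ a.s.}
\label{rigid}
\end{equation}
If $f$ depends only on $g$, the same holds with $\E[\cK f\,|\,\hat g]$ in place of $\cK f$.

Take first $f=|g^\alpha-g^\beta|$, and note that $\hat g^\alpha-\hat g^\beta=\sum t_l^\alpha t_l^\beta(g_l^\alpha-g_l^\beta)$. By (\ref{rigid}), all the nonzero numbers $(g_l^\alpha-g_l^\beta)/d_l^\alpha d_l^\beta$ have the same argument. But $\arg(d^\alpha d^\beta)$ is strictly monotonic in $\omega$, so almost surely no two of them do. Hence $g^\alpha=g^\beta$, and we drop the superscript on $g$. This also proves uniqueness for (\ref{rde}). The couplings of two solutions form a compact convex set, which $\cT$ maps continuously into itself. The Schauder--Tychonoff theorem provides a fixed coupling, and its two components must coincide.

Now $\cK y=\hat y$. Suppose that a real integrable $f$ satisfies the inequality in (\ref{rigid}), in either version. Then so does $(f-\lambda y)_+$ for every real $\lambda$, and equality holds for it. Unless $(f-\lambda y)_+$ vanishes almost surely, $\cK(f-\lambda y)_+$ is almost surely positive. So the event $f>\lambda y$ has probability $0$ or $1$ for each $\lambda$, and
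\begin{equation}
f/y\ \mbox{ is constant.}
\label{liou}
\end{equation}
Applied to the real and imaginary parts of $Q$, this gives $Q^{\alpha\beta}=y\rho^{\alpha\beta}$. The matrix $\rho$ has unit diagonal and depends only on $\nu$.

Let $X$ be a complex linear combination of the $\psi^\alpha$, so that $\hat X=\sum s_lt_lX_l$. Given $g$, the law of $X$ is symmetric, and (\ref{liou}) gives $\E[|X|^2\,|\,g]=C_Xy$ with $C_X=\int|X|^2d\nu$. The function $q(g)=\E[X^2\,|\,g]$ obeys $q(\hat g)=\E[\sum t_l^2q(g_l)\,|\,\hat g]$. By (\ref{rigid}) for $|q|$, the nonzero $q(g_l)/d_l^2$ share one argument, so $q=0$ as before. Define
\[
f_R(g)=\sup_{0<y|\zeta|^2\le R}\ |\zeta|^{-2}\Bigl|\E\bigl[e^{\ii\re(\zeta X)}\,|\,g\bigr]-e^{-C_Xy|\zeta|^2/4}\Bigr| .
\]
Since the first two moments match, $f_R\le C_Xy$ and $f_R\to0$ as $R\to0$. Given the $\omega_l$ and $g_l$, both characteristic functions factorize over $l$. Comparing them factor by factor,
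\[
f_R(\hat g)\le\E\Bigl[\sum_l|t_l|^2f_{p_lR}(g_l)\,\Big|\,\hat g\Bigr]\le\E[\cK f_R\,|\,\hat g].
\]
By (\ref{liou}), $f_R=c_Ry$ for all rational $R$. By (\ref{rigid}), $f_R(g_l)=f_{p_lR}(g_l)$ for all $l$. The $p_l$ accumulate at zero, so $c_R=0$. Thus, {\it given $g$, the vector $\psi$ is circular Gaussian, with covariance proportional to $y$.} The proportionality matrix is the limit of
\begin{equation}
\frac1V\sum_u\overline{\psi_u^\alpha}\,\psi_u^\beta=Q_j^{\alpha\beta}.
\label{cov}
\end{equation}
This identity is the symmetry of $G$, and (\ref{spread}) guarantees that none of the sum is lost in the limit.

It remains to compute $\rho$, and it is here that the {\it width} appears. Put $x=x_\beta-x_\alpha$. Unitarity of the vertex scattering matrices gives the exact relation
\[
V-{\rm Tr}\,S^{\alpha\dagger}S^\beta=\sum_b\bigl(1-e^{\ii x\Gamma L_b}\bigr)\langle a_b^\alpha,a_b^\beta\rangle,
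\]
where $b$ runs over the directed bonds. Let $U=\tilde R\,{\rm diag}(z_b)$, where $\tilde R$ is the subunitary bond-bond matrix \cite{KS00}. Unitarity also gives $\|a_b\|^2=2\re[(1-U)^{-1}]_{bb}-1$. If $U$ is replaced by $rU$ with $r<1$, this expression is positive with mean $1$. So $\E\|a_b\|^2\le1$ by Fatou's lemma. The nonnegative matrix $\cW^{\alpha\beta}=\cL^{-1}\sum_bL_b\langle a_b^\alpha,a_b^\beta\rangle$ is therefore tight, and we may assume that it converges jointly with $\nu_V$. Dividing by $4V/v=\Gamma\cL$ and using $\Gamma L_b=O(v^{-2})$,
\[
\frac1V\sum_u\Bigl(\frac{\overline{g_u^\alpha}+g_u^\beta}2-Q_u^{\alpha\beta}\Bigr)=-\ii x\,\cW^{\alpha\beta}+o(1).
\]
By (\ref{ui}), the average of $Q_u$ tends to $\rho$, and the real part of $g_{av}=V^{-1}\sum g_u^\alpha$ tends to $1$ in mean. The mean value property gives $\E\sqrt{g_{av}}\to1$. So the nonnegative quantity $\re\sqrt{g_{av}}-\sqrt{\re g_{av}}$ tends to zero, which forces $\im g_{av}\to0$. In the limit,
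\begin{equation}
1-\rho^{\alpha\beta}=-\ii x\,\cW^{\alpha\beta}.
\label{sum}
\end{equation}

We claim that $\E[\cW\,|\,\nu]=\rho$. For a vector $\gamma$ of coefficients, $\gamma^\dagger\cW\gamma$ is the average over $i$ of
\[
\Sigma_i=\frac1v\sum_{u\in N}\ell_u\Bigl\|\sum_\alpha\gamma_\alpha a^\alpha_{(i,u)}\Bigr\|^2,\qquad \ell_u=L_{(i,u)}/\bar L .
\]
Adjoin the bounded number $\ell_u$ to the mark of the neighbor $u$, and pass to a further subsequence. By (\ref{bond}) and asymptotic orthogonality, the terms with $|\omega_u|\le R$ converge in law to
\[
\gamma^\dagger\rho\gamma\sum_{|\omega_l|\le R}\frac{\ell_l}{|d_l|^2}\Bigl(|1-t_l|^2y_l+\sum_{l'\ne l}|t_{l'}|^2y_{l'}\Bigr).
\]
In Mecke's formula the added point contributes $\ell\,(\hat y+y)/|\hat g+d|^2$ to this sum. Its integral with $d\omega/\pi$ over the line equals $\ell$, whatever the mark. The mean of $\ell_u$ over $N$ depends only on $i$ and averages to $1$. For bounded Lipschitz $\chi\ge0$, concavity gives $\E[\chi(\nu_V)\min(K,\gamma^\dagger\cW\gamma)]\ge\E[\chi(\nu_V)\min(K,\Sigma_i)]$. We let $V\to\infty$ and then $K,R\to\infty$, and obtain $\E[\chi(\nu)\gamma^\dagger(\cW-\rho)\gamma]\ge0$. So $\E[\cW\,|\,\nu]-\rho$ is a nonnegative matrix. Its expected trace is at most zero, and the claim follows. Conditioning (\ref{sum}) on $\nu$ now gives
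\begin{equation}
\rho^{\alpha\beta}=\frac1{1-\ii(x_\beta-x_\alpha)} .
\end{equation}

The matrix $\rho$ is thus the same for all limits, and $Q_j-y_j\rho\to0$ in (\ref{cov}). Along the whole sequence, $\nu_V$ approaches in probability the law of $(g,\ y\rho,\ \sqrt{yy_j}\,\xi(x_\alpha))$ with $y_j$ held fixed. By (i), so does the conditional law of $\hat M$ given $z',i,j$. By (\ref{step}), $M_i(z)-\hat M\to0$ and $g_j(z)-g_j(z')\to0$. These statements hold on average over $i,j$, so by Markov's inequality they hold uniformly for all but $o(V^2)$ fixed pairs. In particular, the law of $g_i$ tends to the solution of (\ref{rde}) for all but $o(V)$ vertices. Applying this to $j$ proves (\ref{main}). By (\ref{spread}) the second moments converge as well, for all but $o(V^2)$ pairs. Since $\E y=1$, this is (\ref{lorentz}).

Finally we prove (\ref{tail}). The variable $|\xi|^2$ is exponential, so it suffices to show that $e^{-Ct}\le\Prob(y>t)\le e^{-ct}$ for large $t$. The upper bound is (\ref{exp}). For the lower bound, the numbers $\omega_l'=\im d_l$ again form a Poisson process of density $1/\pi$, independent of the $y_l$. As $\E|g|<\infty$, the cutoff in (\ref{rde}) may be imposed on them. With probability $e^{-2t/\pi}$ none lies in $[-t,t]$. Given this, $\re Y$ and $\sum1/\omega_l'^2$ have means at most $2/\pi t$. With probability tending to one, the points with $t<|\omega'_l|<2t$ contribute at least $c/t$ to $\re Y$. So with conditional probability at least $1/2$,
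\[
c/t\le\re Y\le C/t,\qquad \sum_l1/\omega_l'^2\le C/t .
\]
Given the $|\omega_l'|$ and $y_l$, the variable $\im Y$ is a sum with independent signs. Its terms are at most $1/t$ and its variance is $s^2\le C/t$. Then $\Prob(|\im Y|\le20/t)\ge c/\sqrt t$, by Chebyshev's inequality if $s\le10/t$ and by the Berry--Esseen inequality otherwise. On this event $y=\re Y/|Y|^2\ge ct$, as required.

In summary, we have found the law of Ericson fluctuations on Neumann graphs that satisfy (\ref{hyp}). The mean cross section and the Lorentzian width take their classical values, as Ref.~\cite{KS00} anticipated for the width. The distribution is universal within this class of graphs, but it is not that of RMT. Each lead behaves as if its transmission coefficient were the random quantity $4y/v$, which stays frozen on the scale $\Gamma$. The result does not cover a fixed ratio $v/V$, where $\Gamma/\Delta$ stays bounded, or graphs with a vector potential. It also leaves open the exceptional pairs of leads, which may include those joined by short paths.

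\end{document}
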